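# THE OPTIMAL DISC FOR BAUTIN'S BOUND IN LIÉNARD EQUATIONS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Consider the Liénard equation

$$\dot x=y,\qquad \dot y=-x+p(x)y,\qquad p(x)=\sum_i\lambda_ix^i, \tag{0.1}$$

where $p$ has degree $d$, and put $n=[d/2]$. Lins Neto, de Melo and Pugh [13] found examples with $n$ limit cycles and conjectured that there are never more. Bautin's method confirms this bound near the origin ([1], [17]; see also [3]). The conjecture holds for $d\le3$ ([12], [13]), and a proof for $d=4$ is given in the preprint [16]. Slow-fast examples show that it fails for $d\ge5$ ([4], [5], [6]). One may therefore ask how far from the origin the local bound remains valid.

Françoise [7] gave an explicit answer using the Bernstein classes of [8]. Suppose that $\lambda_0=0$, and define $\rho>0$ by

$$|\lambda_1|\rho+\dots+|\lambda_d|\rho^d=1. \tag{0.2}$$

His Theorem III.4 bounds by $2n$ the number of complex limit cycles, that is, of isolated non-zero fixed points of the complexified return mapping, on the disc of radius

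$$\frac{\rho\,c_{2n+1}^{\,n}}{\pi^2n\,2^{14n}},\qquad c_{2n+1}=\int_0^{2\pi}\cos^{2n}\phi\,\sin^2\phi\,d\phi\sim\sqrt\pi\,n^{-3/2}.$$

Relative to $\rho$, this radius decays faster than exponentially in the degree.

We show that the bound holds on the disc of radius $\rho/21$ in every degree (Corollary II.3). For small damping we find the exact radius: **if $|p|\le1/100$ on the complex disc of radius $R$, there are at most $2n$ complex limit cycles on the closed disc of radius $R/\sqrt2$** (Theorem II.2). On the same range, the real limit cycles obey Descartes' rule of signs in $\lambda_0,\lambda_2,\lambda_4,\dots$ (Theorem III.3). **The constant $1/\sqrt2$ is optimal in both statements**, even if $1/100$ is replaced by an arbitrarily small number (Theorem IV.3). The numbers $1/100$ and $1/21$ are not optimized. For the normalization (0.2), we only locate the best constant between $1/21$ and $1/\sqrt2$.

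The proofs start from the comparison of the two half-planes $x>0$ and $x<0$, which is classical since Filippov and Cherkas. Orbits are parametrized by their amplitude, as in the perturbation series of [14]. The new point is an exact formula which expresses the displacement as the first-order averaged polynomial plus a small average of its dilates. Zeros are then counted in norms adapted to dilations.

Explicit estimates of a different kind appear in [9] and [11], which give much larger bounds on larger regions. A criterion for at most two cycles under an explicit weak-damping hypothesis is proved in [2].

## I - AN INTEGRAL FORMULA FOR THE RETURN MAPPING

Write $D_r=\{|z|<r\}$. From now on $p$ is any holomorphic function on $D_R$ with $|p|\le\varepsilon\le1/8$. Its coefficients may be complex, and $\lambda_0$ need not vanish. After scaling $(x,y)$, we take $R=1$ in the proofs of Sections I–III.

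Let $q$ be the even part of $p$, let $Q(x)=\int_0^xq$, and put

$$P(a)=\int_0^{\pi/2}q(a\cos\phi)\sin^2\phi\,d\phi=\frac1a\int_0^{\pi/2}Q(a\cos\phi)\cos\phi\,d\phi=\frac14\sum_kc_{2k+1}\lambda_{2k}a^{2k}. \tag{1.1}$$

On functions of an angle and of $a$, a prime denotes the derivative in the angle.

**Lemma I.1.** *For $a\in D_1$ and each choice of sign, the equation*

$$w_\pm(\phi)^2=1\pm\frac2{\sin^2\phi}\int_0^\phi p(a\cos\psi)\,w_\pm(\psi)\sin^2\psi\,d\psi,\qquad 0\le\phi\le\frac\pi2, \tag{1.2}$$

*has a unique continuous solution with $|w_\pm-1|\le\varepsilon$. It is holomorphic in $a$ and in any holomorphic parameters of $p$. Moreover $w_\pm(0)=1$ and $|w_\pm'|\le13\varepsilon/7$.*

**Proof.** The function $\kappa(\phi)=2\sin^{-2}\phi\int_0^\phi\sin^2\psi\,d\psi$ satisfies $\kappa\le\phi$ and $\kappa\cot\phi\le2/3$. If $|w-1|\le\varepsilon$, the right side of (1.2) differs from $1$ by at most $\frac\pi2\varepsilon(1+\varepsilon)\le2\varepsilon-\varepsilon^2$. Its principal square root is thus within $\varepsilon$ of $1$. This defines a contraction of ratio at most $\pi\varepsilon/(4-4\varepsilon)$, whose iterates are holomorphic in the parameters. Finally,

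$$w_\pm'=\pm p(a\cos\phi)-\cot\phi\,\frac{w_\pm^2-1}{w_\pm},$$

so $|w_\pm'|\le\varepsilon+\frac23\varepsilon\frac{1+\varepsilon}{1-\varepsilon}\le13\varepsilon/7$. ∎

The formulas $x=a\cos\phi$, $y=\mp aw_\pm\sin\phi$, $dt=\pm d\phi/w_\pm$ parametrize the forward and backward orbits of $(a,0)$. These reach $x=0$ at $y=\mp Y_\pm(a)$, where $Y_\pm(a)=a\,w_\pm(\pi/2,a)$. The divergence of (0.1) is $p$, so Liouville's formula gives $Y_\pm Y_\pm'=a\exp\int p\,dt$. Thus

$$Y_\pm'(a)=\frac1{w_\pm(\pi/2,a)}\exp\Big(\pm\int_0^{\pi/2}\frac{p(a\cos\phi)}{w_\pm}\,d\phi\Big). \tag{1.3}$$

This number has the form $w^{\pm1}e^\zeta$ with $|w-1|\le\varepsilon$ and $|\zeta|\le\pi\varepsilon/(2-2\varepsilon)$. Every number $X$ of this form satisfies

$$X\ne0,\qquad |\arg X|\le0.35,\qquad\text{and}\quad |X-1|\le0.027\ \text{ if }\varepsilon\le1/100. \tag{1.4}$$

These properties pass to averages. In particular $Y_\pm$ is injective on $D_1$. By Rouché's theorem its image contains $D_{1-\varepsilon}$.

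Call $r\le1$ *admissible* if the two half-turn mappings

$$S=Y_-^{-1}\circ(-Y_+),\qquad S^*=Y_+^{-1}\circ(-Y_-)$$

are defined on $D_r$. The radius $r_0=(1-\varepsilon)/(1+\varepsilon)\ge7/9$ is admissible, and $|S(a)|,|S^*(a)|\le|a|/r_0$. Hence the return mapping of the section $y=0$, which is $\Pi=S\circ S$, is holomorphic on $D_{r_0^2}$. This disc contains all the sets on which we count zeros.

We have $\Pi(a)-a=S(S(a))-S(S^*(a))$, and $S$ is injective. Therefore $\Pi(a)-a$ has the same zeros in $D_{r_0^2}$, with the same multiplicities, as

$$f=S^*-S.$$

We first compare the two half-planes at equal amplitude, through $\Delta(a)=Y_+(a)+Y_-(-a)$. Put

$$w_1=w_+(\phi,a),\quad w_2=w_-(\phi,-a),\quad p_1=p(a\cos\phi),\quad p_2=-p(-a\cos\phi),$$

$$I=\exp\Big(-\int_0^\phi\frac{p_1+p_2}{w_1+w_2}\Big),\qquad L=\frac I2\Big(\frac1{w_1}+\frac1{w_2}\Big),\qquad Z(a)=\frac I2(w_1+w_2)\Big|_{\phi=\pi/2},$$

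$$\bar L(\psi,a)=\frac2\pi\int_0^{\pi/2}L\big(\arcsin(\sin\psi\sin\alpha),a\big)\,d\alpha .$$

The number $Z(a)$ satisfies (1.4).

**Lemma I.2.** *For $a\in D_1$ we have $|\bar L'|\le3\varepsilon$ and*

$$\Delta(a)=\frac{2a}{Z(a)}\Big[P(a)+\int_0^{\pi/2}P(a\cos\psi)\cos^2\psi\;\bar L'(\psi,a)\,d\psi\Big]. \tag{1.5}$$

**Proof.** We have

$$L'=-\frac I2\Big(\frac{w_1'}{w_1^2}+\frac{w_2'}{w_2^2}+\frac{p_1+p_2}{w_1w_2}\Big),$$

so $|L'|\le\frac{20}7\cdot\frac{64}{49}e^{\pi/14}\varepsilon\le4.7\varepsilon$. The $\psi$-derivative of $\arcsin(\sin\psi\sin\alpha)$ lies in $[0,\sin\alpha]$. Hence $|\bar L'|\le\frac2\pi\cdot4.7\varepsilon\le3\varepsilon$.

The functions $z_i=w_i\sin\phi$ solve $z_i'=\sin\phi\cos\phi/z_i+p_i\sin\phi$. Thus $W=I(z_1+z_2)/2$ satisfies

$$W'=L\cos\phi=\frac{\sin\phi\cos\phi}{z_1z_2}\,W,\qquad \big(W(z_1-z_2)\big)'=2q(a\cos\phi)\,W\sin\phi .$$

Integrating the last identity, and then integrating by parts, gives

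$$Z(a)\Delta(a)=2\int_0^{\pi/2}Q(a\cos\phi)\,L\cos\phi\,d\phi .$$

Keep $L$ fixed and expand $Q$ in odd powers. By (1.1), it remains to prove that for $k\ge0$

$$\frac{\int_0^{\pi/2}L\cos^{2k+2}\phi\,d\phi}{\int_0^{\pi/2}\cos^{2k+2}\phi\,d\phi}=1+\int_0^{\pi/2}\bar L'\cos^{2k+2}\psi\,d\psi .$$

Since $\bar L(0)=1$, the right side equals $\int\bar L\,d(-\cos^{2k+2}\psi)$. Both sides are therefore the mean of $L(\arcsin v_1)$ over the quarter disc $v_1,v_2\ge0$, $v_1^2+v_2^2\le1$, with density proportional to $(1-v_1^2-v_2^2)^k$. The left side is obtained by integrating first in $v_2$. The right side is obtained in polar coordinates of radius $\sin\psi$. ∎

**Proposition I.3.** *Let $r$ be admissible. There is a kernel $K(\psi,a)$, holomorphic in $a\in D_r$, with $|K|\le4\varepsilon$, such that $f(a)/a$ is a non-vanishing holomorphic multiple of*

$$g(a)=(TP)(a):=P(a)+\int_0^{\pi/2}P(a\cos\psi)\cos^2\psi\;K(\psi,a)\,d\psi. \tag{1.6}$$

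*The kernel is real when $p$ and $a$ are real.*

**Proof.** By definition,

$$Y_-(S(a))-Y_-(-a)=-\Delta(a),\qquad Y_+(S^*(a))-Y_+(-a)=-\Delta(-a).$$

Let $M_1$ be the mean of $Y_-'$ on the segment $[-a,S(a)]$, and $M_2$ the mean of $Y_+'$ on $[-a,S^*(a)]$. Then $f=\Delta(a)/M_1-\Delta(-a)/M_2$. Put $\alpha_1=1/(M_1Z(a))$ and $\alpha_2=1/(M_2Z(-a))$. Since $P$ is even, (1.5) gives

$$f=2a(\alpha_1+\alpha_2)\,g,\qquad K=\frac{\alpha_1\bar L'(\psi,a)+\alpha_2\bar L'(\psi,-a)}{\alpha_1+\alpha_2}. \tag{1.7}$$

By (1.4), $|\arg\alpha_i|\le0.7$. So $\alpha_1+\alpha_2\ne0$ and $|K|\le3\varepsilon/\cos0.7\le4\varepsilon$. ∎

The kernel depends on all of $p$. Once $p$ is fixed, we regard $T$ as a linear operator. Note that

$$\int_0^{\pi/2}\cos^2\psi\,\sup_a|K|\,d\psi\le\pi\varepsilon<1.$$

If $q\not\equiv0$, it follows that $g$ and $P$ have the same order at $0$. This order is finite and even.

Reaching the radius $1/\sqrt2$ itself requires one more fact: when $g$ has many zeros, almost the whole disc is admissible.

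**Proposition I.4.** *Let $\varepsilon=1/100$ and $q\not\equiv0$. Suppose that $g$ has at least $N$ zeros in $|a|\le1/\sqrt2$. Then there is a number*

$$0<\eta\le\min\Big(0.021,\ \frac1{2N+2}\Big)$$

*such that $r=1/(1+\eta)$ is admissible and $|S(a)+a|\le\eta|a|$ on $D_r$.*

**Proof.** Define $\eta$ by $0.973\,\eta=\sup_{D_1}|\Delta|$. As $|\Delta|\le2\varepsilon$, we have $\eta\le0.021$. Also $\eta>0$, because $f\not\equiv0$. Schwarz's lemma gives $|\Delta(a)|\le0.973\,\eta|a|$.

For $a\in D_r$, the mapping $z\mapsto z-Y_-(z)-Y_+(a)$ has Lipschitz constant at most $0.027$ and moves $-a$ by $|\Delta(a)|$. It therefore has a fixed point in the disc $|z+a|\le\eta|a|$, which lies in $D_1$. This point is $S(a)$. The same argument applies to $S^*$, so $r$ is admissible. By (1.4), $S'$ and $S^{*\prime}$ are within $0.054/0.973$ of $-1$. Hence $|f'|\le0.111$.

Take $0.979\le s<r$. Write $f=aBh$, where $B$ is the Blaschke product of $D_s$ formed with $N$ of the given zeros $z_i$. Let $z$ maximize $|f|$ on $|z|=s$. It also maximizes $|h|$, so $\operatorname{Re}(zh'/h)\ge0$. As in the boundary Schwarz lemma,

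$$\operatorname{Re}\frac{zf'(z)}{f(z)}\ge1+\sum_i\frac{s^2-|z_i|^2}{|z-z_i|^2}\ge1+N\,\frac{s-1/\sqrt2}{s+1/\sqrt2}\ge0.16\,(N+1).$$

Letting $s\to r$, we get $|f(a)/a|\le0.7/(N+1)$ on $D_r$.

By (1.4), $|\alpha_1+\alpha_2|\ge1.88$. Formulas (1.7), (1.6) and (1.5) now give, in turn,

$$\sup_{D_r}|g|\le\frac{0.19}{N+1},\qquad \sup_{D_r}|P|\le\frac{0.2}{N+1},\qquad\sup_{D_r}|\Delta|\le\frac{0.43}{N+1}.$$

Finally $|\Delta'|\le0.054$ on $D_1$, and $1-r\le\eta$. Thus $0.973\,\eta\le0.43/(N+1)+0.054\,\eta$, which implies $\eta\le1/(2N+2)$. ∎

## II - COMPLEX LIMIT CYCLES ON A DISC INDEPENDENT OF THE DEGREE

The following lemma takes the place of the Bernstein inequalities used in [7].

**Lemma II.1.** *Let $r$ be admissible, $0<s<r$, and let $P\ne0$ be a polynomial. Let $\omega$ be a polynomial of degree greater than $\deg P$, with all its roots in $D_s$, such that*

$$|\omega(tz)|\le A\,|\omega(z)|\qquad(|z|=s,\ 0\le t\le1).$$

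*If $TP/\omega$ is holomorphic on $D_r$, then $(1+A)\pi\varepsilon\ge1$.*

**Proof.** Let $\|\cdot\|_2$ be the $L^2$ norm on $|z|=s$, and set

$$\|F\|_\omega=\sup_{0\le t\le1}\|F(tz)/\omega(z)\|_2 .$$

Put $g=TP$, $E=g-P$ and $h=g/\omega$. Minkowski's inequality in (1.6) gives $\|E\|_\omega\le\pi\varepsilon\|P\|_\omega$.

On the circle, $P/\omega$ contains only negative powers of $z$, so it is orthogonal to $h$. Since $E/\omega=h-P/\omega$, we obtain $\|h\|_2\le\|E\|_\omega$. The quadratic means of $h$ increase with the radius, so

$$\|g\|_\omega\le A\sup_t\|h(tz)\|_2=A\|h\|_2\le A\|E\|_\omega.$$

Therefore $\|P\|_\omega\le\|g\|_\omega+\|E\|_\omega\le(1+A)\pi\varepsilon\|P\|_\omega$. ∎

**Theorem II.2.** *Let $p$ be holomorphic on $D_R$, and let its even part be a non-zero polynomial of degree at most $2n$. Then $(\Pi(a)-a)/a$ has at most $2n$ zeros, counted with multiplicity,*

*(i) in $|a|\le R/\sqrt2$, if $|p|\le1/100$ on $D_R$;*

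*(ii) in $|a|<7R/18$, if $|p|\le1/8$ on $D_R$.*

If the even part vanishes identically, then $\Pi$ is the identity by Proposition I.3.

**Proof.** Suppose that $g$ has at least $2n+1$ zeros in the disc under consideration.

(ii) Let $\omega=\prod(z-z_i)$ be formed with $2n+1$ of them. Choose $s<7/9$ with all $|z_i|\le s/2$. For $|z|=s$, convexity in $t$ gives

$$|tz-z_i|\le\max(|z_i|,|z-z_i|)=|z-z_i|.$$

Lemma II.1 applies with $A=1$ and gives $\pi/4\ge1$, a contradiction.

(i) Proposition I.4 provides $\eta\le\min(0.021,\,1/(4n+4))$. Put $s=1-\eta$, which is smaller than $1/(1+\eta)$.

The mapping $S$ commutes with $\Pi$. So if $a\ne0$ is one of the given zeros, then $S(a)\ne a$ is a zero of the same multiplicity, and $S(S(a))=a$. The order of $g$ at $0$ is even. Hence $g$ is divisible by a polynomial

$$\omega(z)=\prod_{i=0}^n(z-a_i)(z-S(a_i)),\qquad|a_i|\le1/\sqrt2 .$$

For $|z|\le1$, the $i$-th factor differs from $z^2-a_i^2$ by $|a_i+S(a_i)|\,|z-a_i|\le1.21\eta$. For $|z|=s$, put $X=|z^2-a_i^2|$. Then $X\ge\frac12-2\eta$, and convexity in $t^2$ gives $|t^2z^2-a_i^2|\le\max(\frac12,X)$. The ratio of the moduli of the $i$-th factor at $tz$ and at $z$ is thus at most

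$$\frac{\max(\frac12,X)+1.21\eta}{X-1.21\eta}\le\frac{1+2.42\eta}{1-6.42\eta}\le1+11\eta .$$

We may take $A=e^{11/4}<16$. Lemma II.1 gives $17\pi/100\ge1$, a contradiction. ∎

If $\lambda_0=0$ and $\rho$ is given by (0.2), then $|p|\le1/8$ on $D_{\rho/8}$. Moreover $g$ has at least a double zero at the origin. Since $7/144>1/21$, we obtain:

**Corollary II.3.** *Let $p$ have degree $d\ge2$, with $\lambda_0=0$ and $n=[d/2]$. Then (0.1) has at most $2n-2$ complex limit cycles, counted with multiplicity, in $0<|a|\le\rho/21$.*

The numbers $2n$ and $2n-2$ are attained by the examples of [13]. Indeed, if $p=\delta q$ and $\delta\to0$, then $g/\delta$ tends to the polynomial (1.1) of $q$, which can be any even polynomial of degree $2n$.

## III - A RULE OF SIGNS FOR REAL LIMIT CYCLES

For real cycles, the degree can be replaced by a number of sign changes. This requires a norm adapted to an arbitrary set of exponents.

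Fix integers $0\le k_0<\dots<k_m$. Let $\mathcal J$ be the space of $m$-jets at $u=1$. Taking the jet identifies $V=\operatorname{span}(u^{k_0},\dots,u^{k_m})$ with $\mathcal J$. The dilation $h(u)\mapsto h(tu)$ of $V$ thus defines an operator $C_t$ on $\mathcal J$. Functions holomorphic near $1$ act on $\mathcal J$ by multiplication.

**Lemma III.1.** *For $0<\tau\le1$ there is a Hilbert norm on $\mathcal J$ with the following properties:*

*(a) $\|C_t\|\le\tau^{-m}t^{-1/2}$ for $0<t\le1$;*

*(b) multiplication by a bounded holomorphic function $F$ on $|u-1|<\tau$ has norm at most $\sup|F|$.*

**Proof.** Put $k_{m+1}=k_m+1$ and $\Lambda=u\,d/du$. Define

$$\beta_0(k)=1,\qquad k_{i+1}\beta_{i+1}(k)=(k_i-k)\beta_i(k),\qquad\gamma_i=\beta_i(-1)>0.$$

We use the coordinates $x_i=(\beta_i(\Lambda)h)(1)$, $0\le i\le m$, on $\mathcal J$. The jet of $u^k$ has coordinates $\beta_i(k)$. Inequalities between vectors are meant entrywise.

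On $V$ we have $\beta_{m+1}(\Lambda)=0$. So $-\Lambda$ acts by $x_i\mapsto-k_ix_i+k_{i+1}x_{i+1}$, with $x_{m+1}=0$. This matrix has non-negative off-diagonal entries and non-positive column sums, and $-\Lambda\gamma\le\gamma$. Consequently $C_t=\exp(-\Lambda\log\frac1t)$ has non-negative entries and column sums at most $1$, and $C_t\gamma\le t^{-1}\gamma$.

The matrix $U$ of multiplication by $1-u$ is given by

$$\beta_i(k)-\beta_i(k+1)=\sum_{0\le j<i}U_{ij}\beta_j(k). \tag{3.1}$$

We use this definition also for $i=m+1$, and put $U_{ij}=0$ unless $0\le j<i$. The recurrence for $\beta_i$ gives

$$k_{i+1}U_{i+1,j}=\delta_{ij}+k_jU_{i,j-1}+(k_i-k_j-1)U_{ij}. \tag{3.2}$$

Since $k_i\ge k_j+1$ for $i>j$, induction shows that $U_{ij}\ge0$.

Let $s_j=\sum_{i\le m}U_{ij}$, with $s_{-1}=0$. Summing (3.2) over $0\le i\le m$ gives

$$(1+k_j)s_j=1+k_js_{j-1}-k_{m+1}U_{m+1,j}\qquad(0\le j\le m).$$

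Thus $s_j\le1$ by induction. Setting $k=-1$ in (3.1) gives $U\gamma\le\gamma$, because $\beta_i(0)\ge0$.

We now apply Schur's test. If a non-negative matrix $A$ has column sums at most $1$ and $A\gamma\le c\gamma$, then the Cauchy–Schwarz inequality gives

$$\sum_i\frac{|(Ax)_i|^2}{\gamma_i}\le\sum_i\frac{(A\gamma)_i}{\gamma_i}\sum_jA_{ij}\frac{|x_j|^2}{\gamma_j}\le c\sum_j\frac{|x_j|^2}{\gamma_j}.$$

Take $\|x\|^2=\sum\tau^{2i}|x_i|^2/\gamma_i$. Inserting the weights $\tau^{2i}$ amounts to multiplying each entry $A_{ij}$ by $\tau^{i-j}$. This factor is at most $\tau^{-m}$, which proves (a). It is at most $\tau$ on the non-zero entries of $U$, so $\|U\|\le\tau$.

Von Neumann's inequality [15] states that $\|G(A)\|\le\sup_{D_1}|G|$ for every Hilbert space contraction $A$ and every polynomial $G$. For nilpotent $A$ it extends by approximation to bounded holomorphic $G$. Applying it to $A=U/\tau$ and $G(z)=F(1-\tau z)$ proves (b). ∎

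**Proposition III.2.** *Let $p$ be real and $r$ admissible. Let $a_0>0$ and $0<\tau\le1$ satisfy*

$$a_0^2(1+\tau)\le r^2,\qquad4\varepsilon\tau^{-m}<1.$$

*Then for all $j\le m$ and all integers $0\le k_0<\dots<k_j$, the Wronskian of $T(a^{2k_0}),\dots,T(a^{2k_j})$ is positive at $a_0$.*

**Proof.** It suffices to treat $j=m$. The substitution $a=a_0\sqrt u$ maps $|u-1|<\tau$ into $D_r$ and preserves the signs of Wronskians. For $h\in V$, the jet of $Th$ is $(1+E)h$, where

$$E=\int_0^{\pi/2}\cos^2\psi\;K(\psi,a_0\sqrt u)\,C_{\cos^2\psi}\,d\psi .$$

Lemma III.1 gives $\|E\|\le4\varepsilon\tau^{-m}\int_0^{\pi/2}\cos\psi\,d\psi<1$. As $E$ is real, $\det(1+E)>0$. The Wronskian of the $T(u^{k_i})$ at $u=1$ equals $\det(1+E)\prod_{i<l}(k_l-k_i)$, which is positive. ∎

**Theorem III.3.** *Let $p$ be real and holomorphic on $D_R$. Suppose that the sequence $\lambda_0,\lambda_2,\lambda_4,\dots$ is not identically zero and has $m$ changes of sign. Then at most $m$ limit cycles, counted with multiplicity, cross the axis $y=0$*

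*(i) in $0<x\le R/\sqrt2$, if $|p|\le1/100$ on $D_R$;*

*(ii) in $0<x\le7R/(9\sqrt2)$, if $|p|\le1/8$ on $D_R$.*

**Proof.** Suppose that $g$ has at least $m+1$ zeros in the interval. We check that Proposition III.2 applies at each of its points.

In case (ii), take $r=7/9$ and $\tau=1$.

In case (i), apply Proposition I.4 with $N=m+1$ and take $\tau=1-4\eta$. Then $a_0^2(1+\tau)\le1-2\eta\le r^2$, and

$$\tau^{-m}\le\exp\frac{4\eta m}{1-4\eta}\le e^{2/0.916}<9.$$

So $4\varepsilon\tau^{-m}<1$.

By (1.1), we can write $P=\pm\sum_{i=0}^m(-1)^iP_i$, where the $P_i\ne0$ have non-negative coefficients supported on successive blocks of exponents. By multilinearity, the Wronskian of $TP_0,\dots,TP_j$ is positive on the interval for every $j\le m$. If the last block is infinite, the expansion converges because $T$ is continuous for locally uniform convergence.

When all these Wronskians are positive, every non-trivial combination of $TP_0,\dots,TP_m$ has at most $m$ zeros, counted with multiplicity. This is the classical criterion for extended Chebyshev systems [10]. Applied to $g$, it gives a contradiction. ∎

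**Corollary III.4.** *Let $p$ be a non-constant real polynomial, with arbitrary $\lambda_0$, and define $\rho$ by (0.2). The number of limit cycles contained in the strip $|x|\le\rho/30$ is at most the number of changes of sign of $\lambda_0,\lambda_2,\dots,\lambda_{2n}$.*

**Proof.** On $D_{\rho/16}$ we have $|p-\lambda_0|\le1/16$. If $|\lambda_0|>1/16$, the divergence has constant sign in the strip, and there is no cycle. Otherwise $|p|\le1/8$ on $D_{\rho/16}$. Then either $\Pi$ is the identity or Theorem III.3(ii) applies, and $7/(144\sqrt2)>1/30$. ∎

## IV - OPTIMALITY OF THE RADIUS

We perturb the reversible center

$$p=\sqrt\sigma\,x^b,\qquad b=2m+1,$$

where $m$ is large and odd, and $\sigma>0$ will be exponentially small. The formulas of Section I are invariant under scaling, and we no longer normalize $R$. Implied constants are absolute.

As $p$ is odd, $w_1=w_2$ and $S(a)=S^*(a)=-a$. By (1.3), $Z(a)=1/Y_+'(a)$, so that $\alpha_1=\alpha_2=1$ in (1.7).

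The function $\bar L'$ depends on $\sigma$ and $a$ only through $\zeta=\sqrt\sigma\,a^b$. It is holomorphic and bounded by $3/8$ for $|\zeta|<1/8$, and $K$ is its even part in $\zeta$. With $u=a^2$ we therefore have

$$K=\sum_{j\ge1}K_j(\psi)(\sigma u^b)^j,\qquad|K_j|\le64^j. \tag{4.1}$$

**Lemma IV.1.** *We have $K_1(\psi)\,d\psi=d\Phi(\sin^2\psi)$ for a polynomial $\Phi$ of degree at most $b$. Write*

$$t^2\Phi'(1-t)=\sum_{l=2}^{2m+2}\mu_lt^l.$$

*As $m\to\infty$, $m^{5/2}\mu_2$ has a positive limit, and $\mu_l=O(\mu_2(5/4)^l)$ uniformly in $l$.*

**Proof.** Put $v=\sin\phi$ and

$$\chi(v)=(1-v^2)^m,\qquad H(v)=\int_0^v\chi(\xi)\,d\xi,\qquad G(v)=\int_0^v\xi^2\chi(\xi)\,d\xi .$$

Then $p(a\cos\phi)\,d\phi=\zeta\chi\,dv$, and (1.2) gives

$$w_+=1+\zeta\,\frac G{v^2}+\zeta^2\Big(\frac1{v^2}\int_0^v\chi G-\frac{G^2}{2v^4}\Big)+\cdots .$$

The coefficient of $\zeta^2$ in $L=w_+^{-1}\exp(-\zeta\int_0^v\chi/w_+)$ is therefore

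$$L_2(v)=\int_0^v\chi(\xi)\Big[\frac{3\xi^2G(\xi)}{v^4}+\frac{\xi^2H(\xi)}{v^2}+H(\xi)+\frac{G(\xi)}{\xi^2}\Big]d\xi .$$

This is a polynomial in $v^2$ of degree at most $b$. The first assertion follows, with

$$\Phi(z)=\frac2\pi\int_0^{\sqrt z}\frac{L_2(v)\,dv}{\sqrt{z-v^2}}.$$

Exchange the two integrations and write $\xi=\sqrt z\sin\alpha$. We get

$$\Phi(z)=\frac2\pi\int_0^{\sqrt z}\chi\Big[\Big(H+\frac G{\xi^2}\Big)\Big(\frac\pi2-\alpha+\sin\alpha\cos\alpha\Big)+\frac{2G}{\xi^2}\sin^3\alpha\cos\alpha\Big]d\xi .$$

The bracket vanishes at $\alpha=\pi/2$, and $\partial\alpha/\partial z=-\tan\alpha/(2z)$. Hence

$$\Phi'(z)=\frac2{\pi z^2}\int_0^{\sqrt z}\frac{\chi\,(\xi^3H-2\xi G+4\xi^3G/z)}{\sqrt{z-\xi^2}}\,d\xi. \tag{4.2}$$

Continue (4.2) to the complex disc $|z-1|\le4/5$, letting $\xi^2$ run along the segments $[0,1/9]$ and $[1/9,z]$. On the second segment $|\chi|\le(8/9)^m$, while $H$ and $G$ are bounded. Its contribution is $O((8/9)^m)$.

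On the first segment put $\xi=x/\sqrt m$. The bounds $\chi\le e^{-x^2}$, $H\le\xi$ and $G\le\xi^3$ allow dominated convergence. So $m^{5/2}\Phi'(z)\to\frac2\pi c\,z^{-5/2}$ uniformly on the disc, where

$$c=\int_0^\infty e^{-x^2}\int_0^x(x^3-2xy^2)e^{-y^2}\,dy\,dx=\int_0^\infty\frac{1-y^2}2\,e^{-2y^2}dy=\frac38\sqrt{\frac\pi8}>0 .$$

Since $\mu_2=\Phi'(1)$, the remaining assertions follow from Cauchy's inequalities. ∎

To keep $\lambda_0=0$, we consider polynomials $P=u\,h(u)$ with $\deg h\le m$. Write $TP=u\,\mathcal Th$. By (4.1),

$$\mathcal Th=h+\sigma\sum_l\mu_l\,u^{2m-l}\int_0^uh(v)v^l\,dv+\sum_{j\ge2}(\sigma u^b)^j\int_0^{\pi/2}h(u\cos^2\psi)\cos^4\psi\,K_j\,d\psi. \tag{4.3}$$

**Proposition IV.2.** *For every large odd $m$, there is $\sigma>0$ with $\sigma=O(m^64^{-m})$ such that the Wronskian of $\mathcal T(1),\mathcal T(u),\dots,\mathcal T(u^m)$ is negative at $u=1$.*

**Proof.** Let $J$ denote the Taylor polynomial of degree $m$ at $u=1$. We must show that $\det(J\mathcal T)<0$ on the polynomials of degree at most $m$. Put

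$$e_l=J(u^{2m-l}),\qquad \ell_l(h)=\int_0^1h(v)v^l\,dv.$$

Splitting $\int_0^u=\int_1^u+\int_0^1$ in (4.3) gives $J\mathcal T=1+\mathcal N+\mathcal R+\mathcal E$, where

$$\mathcal Nh=\sigma\sum_l\mu_l\,J\Big(u^{2m-l}\int_1^uh(v)v^l\,dv\Big),\qquad\mathcal Rh=\sigma\sum_l\mu_l\,\ell_l(h)\,e_l,$$

and $\mathcal E$ collects the terms $j\ge2$. The operator $\mathcal N$ raises the order of vanishing at $1$, so $\det(1+\mathcal N)=1$.

*Choice of $\sigma$.* Put $\nu=2m-l$. For $\nu\ge0$ and $m$ odd, Taylor's formula on $[0,1]$ reads

$$e_l(v)=v^\nu-r_\nu(v),\qquad r_\nu(v)=(m+1)\binom\nu{m+1}\int_v^1(x-v)^mx^{\nu-m-1}dx\ge0.$$

Here $r_\nu=0$ if $\nu\le m$. A beta integral gives

$$\int_0^1v^jr_\nu\,dv=\binom\nu{m+1}\frac{j!\,(m+1)!}{(m+j+1)!\,(\nu+j+1)}. \tag{4.4}$$

Thus $B=-\ell_2(e_2)$ is positive and of exact order $4^mm^{-7/2}$. We set

$$\sigma=\frac2{\mu_2B}=O(m^64^{-m}).$$

*Removal of $\mathcal N$ and $\mathcal E$.* For $h=\sum h_j(u-1)^j$, put $|h|_\beta=\sum|h_j|\beta^j$. These norms are submultiplicative on jets, and $|h|_{1/3}\le|h|_1\le3^m|h|_{1/3}$. For $0\le t\le1$ we have $|h(tu)|_1\le|h|_1$, since $|tu-1|_1=1$. Also $|\ell_l(h)|\le|h|_1$ and $|e_l|_{1/3}=O((4/3)^{2m-l})$.

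Now $\sigma(4/3)^b\le m^{O(1)}(4/9)^m$. Lemma IV.1 and (4.1) therefore give

$$|\mathcal Nh|_{1/3}\le m^{O(1)}\Big(\frac{25}{36}\Big)^m|h|_{1/3},\quad|\mathcal Rh|_{1/3}\le m^{O(1)}\Big(\frac49\Big)^m|h|_1,\quad|\mathcal Eh|_{1/3}\le m^{O(1)}\Big(\frac{16}{81}\Big)^m|h|_1 .$$

Write $J\mathcal T=(1+\mathcal N)(1+\mathcal R+\mathcal X)$, with $\mathcal X=(1+\mathcal N)^{-1}(\mathcal E-\mathcal N\mathcal R)$. The three estimates imply

$$|\mathcal Xh|_1\le m^{O(1)}(25/27)^m\,|h|_1. \tag{4.5}$$

*Reduction to rank one.* Introduce the norm

$$\|h\|=\int_0^1|h(v)|\,(v^2+\sqrt m\,v^3)\,dv+m^{-4}|h|_1 .$$

It is equivalent to $|\cdot|_1$ up to powers of $m$, so $\|\mathcal X\|\to0$ by (4.5). We claim that

$$\|e_l\|=O(2^{-l}B+\sqrt m).$$

For $\nu\ge0$, this follows from (4.4) with $j=2,3$, together with $\binom{2m-l}{m+1}\le2^{2-l}\binom{2m-2}{m+1}$ and $|e_l|_1\le2^{2m-l}$. For $\nu=-1,-2$, it follows from $0\le e_l(v)\le v^\nu$ on $(0,1]$ and $|e_l|_1\le(m+1)^2$.

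By Lemma IV.1 and the choice of $\sigma$, we deduce $\sigma\sum_l|\mu_l|\,\|e_l\|=O(1)$. Moreover $|\ell_2(h)|\le\|h\|$, whereas $|\ell_l(h)|\le m^{-1/2}\|h\|$ for $l\ge3$. Hence, in operator norm,

$$1+\mathcal R+\mathcal X=\mathcal A+o(1),\qquad\mathcal Ah=h-2\,\frac{\ell_2(h)}{\ell_2(e_2)}\,e_2,\qquad\|\mathcal A\|=O(1).$$

The operator $\mathcal A$ is a reflection: $\mathcal A^2=1$ and $\det\mathcal A=-1$. So $\mathcal A(1+\mathcal R+\mathcal X)$ is a real operator at distance $o(1)$ from the identity, and its determinant is positive. It follows that $\det(J\mathcal T)<0$. ∎

**Theorem IV.3.** *Let $0<R<\sqrt2$ and $\varepsilon>0$. For every sufficiently large even $n$, there is a real polynomial $p$ of degree $2n$, with*

$$\lambda_0=0,\qquad\sum_i|\lambda_i|R^i<\varepsilon,$$

*such that at least $n$ limit cycles of (0.1) cross the segment $0<x<1$, $y=0$. The function $(\Pi(a)-a)/a$ has at least $2n+2$ zeros in $D_1$. A suitable arbitrarily small $\lambda_0$ gives at least $n+1$ limit cycles crossing the same segment.*

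*Consequently, however small a bound is imposed on $|p|$, the constant $1/\sqrt2$ in Theorems II.2 and III.3 cannot be increased. The radius in Corollary II.3 cannot be replaced by $\theta\rho$ for any $\theta>1/\sqrt2$.*

**Proof.** We may assume $R\ge1.1$ and $\varepsilon\le1/100$, so that Section I applies on $|a|\le1$. Let $m=n-1$, and take $\sigma$ from Proposition IV.2. Then

$$\sqrt\sigma\,R^b=O\big(m^3(R^2/2)^m\big)\longrightarrow0.$$

The functions $h_k=\mathcal T(u^k)=u^k+O(u^{k+b})$, $0\le k\le m$, have positive Wronskian at $0$ and negative Wronskian at $1$. So $\det(h_k(u_i))$ takes both signs on the connected set $0<u_0<\dots<u_m<1$, and vanishes somewhere on it. Some non-zero real combination $F$ of the $h_k$ thus has $n$ distinct zeros in $(0,1)$.

Since $h_0>0$ on $[0,1]$, one of the functions $F\pm\kappa h_0$, with $\kappa>0$ small, changes sign at least $n$ times. Indeed, zeros of odd order persist, and for one choice of sign at least half of the zeros of even order split in two. We obtain a polynomial $P=a^2h(a^2)$ such that $TP$ alternates in sign at $n+1$ points of $(0,1)$. After a small perturbation, $\deg P=2n$.

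Let $q$ correspond to $P$ by (1.1), and take

$$p=\sqrt\sigma\,x^{2n-1}+\delta q(x).$$

The kernel (1.7) is bounded and depends continuously on $\delta$. Hence $g/\delta\to TP$ and $S(a)\to-a$ as $\delta\to0$, where $T$ is the operator of the center. For small $\delta>0$, the function $g$ has $n$ zeros $a_i\in(0,1)$. It also has the $n$ zeros $S(a_i)\in(-1,0)$ and at least a double zero at the origin.

If a small $\lambda_0$ is added, the alternation persists, and $g(0)$ has the sign of $\lambda_0$ by (1.6). Choosing this sign opposite to that of $g$ at the first alternation point produces one more cycle.

For the last assertions, given $\theta>1/\sqrt2$, take $R=1/\theta$. Then $\theta R=1$, and $\rho\ge R$ because $\varepsilon\le1$. The example with $\lambda_0=0$ has at least $2n$ non-zero fixed points in $D_1$. It has at least $n$ real cycles, although its even coefficients have at most $n-1$ changes of sign. ∎
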